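# Intermittency indices in diffractive lepton-nucleon scattering from Lorentz invariance and inclusive scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the scaled factorial moments of hadrons in small cones are governed by the growth exponent $g(\kappa)$ of the inclusive energy moments. For a general class of Lorentz-invariant cascades with exact four-momentum conservation we prove that the intermittency index is $\phi_q=\max\{0,2(q-1)-\tau_q\}$, where $g(\tau_q)=q\,g(0)$. We find the sharp range of angles in which this law holds, and extend it to slowly running decay laws. The index does not depend on the hard process. In fixed-coupling QCD, assuming collinear factorization, the same relation gives $\tau_q$ to all orders. We evaluate it for every $q$ through $O(\alpha_s^2)$, two orders beyond the modified leading-logarithmic result. The resolution at which noise overtakes the second transverse-energy moment is also determined.

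---

In the large-rapidity-gap events seen at HERA [1], a virtual photon and a colorless exchange produce a hadronic system $X$ of mass $M_X$. Zhang [2] proposed to study this system through its scaled factorial moments. In the JETSET and RAPGAP generators the second-order index was found to grow with $M_X$. It was also larger in RAPGAP, which was attributed to photon-gluon fusion. A further numerical test indicated that plain moments of the transverse energy can replace factorial ones if the energy unit is about $10^{-3}$ of the total. What fixes the index? Can the hard process change it? Over which range of cell sizes can it be measured? This note answers these questions analytically for angular cells.

Let $n$ be the number of hadrons in a cone of half-angle $\theta$ in the rest frame of $X$. Intermittency [3] is the power law

$$F_q(\theta)=\frac{\langle n(n-1)\cdots(n-q+1)\rangle}{\langle n\rangle^q}\propto\theta^{-\phi_q}.\tag{1}$$

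In the double-logarithmic approximation (DLA) of QCD at fixed coupling [4–6],

$$\phi_q=(q-1)(2-D_q),\qquad D_q=\gamma_0\,\frac{q+1}{q},\qquad \gamma_0^2=\frac{2C_A\alpha_s}{\pi}.\tag{2}$$

These papers also treat the running coupling. Dokshitzer and Dremin [5] added the modified leading-logarithmic (MLLA) term of order $\gamma_0^2$. Meunier and Peschanski [7] included energy conservation in a one-loop gluon kernel, which gives part of the higher terms.

More recently, energy correlators have been related to twist-two anomalous dimensions [8], and the hadron number flux has been matched onto light-ray operators [9]. Gonzalez, Lee and Moult [10] derived the operator product expansion of energy-weighted hadronic detectors in fixed-coupling Yang–Mills theory. They work away from zero weight, where the DGLAP and BFKL trajectories mix. Zero weight is the case needed for Eq. (1).

Define $g$ and the multiplicity exponent $j$ by

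$$\Big\langle\sum_hE_h^\kappa\Big\rangle\propto M_X^{\,g(\kappa)},\qquad j=g(0),\tag{3}$$

with hadrons treated as massless. Our result is

$$\phi_q=\max\{0,\;2(q-1)-\tau_q\},\qquad g(\tau_q)=qj.\tag{4}$$

The second equation is the counterpart of the addition of scaling dimensions in the expansions of Refs. [8,10]. In (A) we prove Eq. (4), with its threshold and its range of validity, without assuming an operator expansion, angular ordering or weak coupling. In (B) we derive it in QCD from factorization and compute the new orders.

**(A).** Consider a cascade of clusters of the kind introduced by Polyakov and applied to intermittency by Ochs and Wosiek [11]. A cluster has a four-momentum, a mass $m$ and an arbitrary label, such as flavor, spin or an axis. We measure energies in units of a cutoff $\mu$ and put $Y=\ln m$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants independent of the cluster and the cone. We assume the following.

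1. A cluster with $Y>0$ decays into two or more clusters, of masses $x_im$ with $x_i\ge x_0>0$. The decay law is Lorentz covariant and conserves four-momentum. Given their momenta and labels, the daughters evolve independently.
2. A cluster with $Y\le0$ decays into a bounded number of hadrons, again conserving four-momentum. The scaled moments of this last decay, defined in Eq. (6), are bounded at each order.
3. In the rest frame of any cluster, for each $\kappa\ge0$ and in all directions,

$$\frac{d}{d\Omega}\Big\langle\sum_hE_h^\kappa\Big\rangle\asymp e^{g(\kappa)Y},\tag{5}$$

where $g$ is differentiable and $g(0)<1$.

The last assumption concerns one-particle spectra only. The decays need not be isotropic or self-similar. By Hölder's inequality $g$ is convex, and energy conservation gives $g(1)=1$. Every hadron is preceded by at least $Y/\ln(1/x_0)$ decays, so $g(0)>0$. Moreover $x_i\le x_1\equiv1-x_0$, and the rapidity of a daughter relative to its parent is at most $\eta_0=\operatorname{arcosh}(1/x_0)$.

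A cone can be written covariantly as $p\cdot v>0$, with $v$ a spacelike unit vector. In the rest frame of a cluster,

$$p\cdot v=E(\cosh y\cos\vartheta-\sinh y),\qquad e^{-y}=\tan(\theta/2),$$

where $\vartheta$ is the angle to the axis of the cone. Each cluster sees the same cone with its own $y$, and the values for parent and daughter differ by at most $\eta_0$.

To treat multiplicity and energy together, give the hadrons in the cone the weight $w_h=(p_h\cdot v)^a$, with $a=0$ or $1$, and give all others weight zero. Put

$$A_q=\Big\langle\sum_{h_1,\dots,h_q\ {\rm distinct}}w_{h_1}\cdots w_{h_q}\Big\rangle,\qquad F_q=A_q/A_1^q.\tag{6}$$

For $a=0$ this is Eq. (1). For $q\ge2$ let $\tau_q$ be the solution above $a$ of $g(\tau_q)=qg(a)$. It exists and is unique, because $g$ is convex and unbounded. Set $\tau_1=a$ and

$$\sigma_q=q(a+2)-2,\qquad\phi_q=\max\{0,\sigma_q-\tau_q\},\qquad\epsilon_q=g'(\tau_q).$$

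**Theorem 1.** *Let $q\ge2$, $y\ge0$, and let $Y$ be large enough.*

*(i) Suppose $\sigma_q>\tau_q$. Then $F_q\le Ce^{\phi_qy}$ for all $y$. For each $\epsilon<\epsilon_q$,*

$$F_q\asymp e^{\phi_qy}\asymp\theta^{-\phi_q}\qquad(y\le\epsilon Y).$$

*For each $\epsilon>\epsilon_q$ there is a $c>0$ such that $F_q\le Ce^{\phi_qy-cY}$ when $y\ge\epsilon Y$.*

*(ii) If $\sigma_q<\tau_q$, then $F_q\asymp1$. If $\sigma_q=\tau_q$, then $c\le F_q\le C_\delta e^{\delta y}$ for every $\delta>0$.*

The bounds are uniform in the direction of the cone. They therefore hold also for averages over cells, and for any cell lying between two cones of comparable size.

*Proof.* We use the standard moment recursion for random cascades [12] and compare its solution with one-particle moments. Define

$$I_\kappa=\Big\langle\sum_{h\in{\rm cone}}(p_h\cdot v)^\kappa\Big\rangle .$$

Integrating Eq. (5) over the cone gives

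$$I_\kappa\asymp e^{g(\kappa)Y}f_\kappa(y),\qquad f_\kappa(y)=\frac{e^{-(\kappa+1)y}}{\cosh y}.\tag{7}$$

Thus $f_\kappa\asymp e^{-(\kappa+2)y}$ for $y\ge0$ and $f_\kappa\asymp e^{\kappa|y|}$ for $y\le0$. A bounded shift of $y$ changes $f_\kappa$ by a bounded factor.

For a function $H$ of the cluster and the cone, let $\mathcal LH$ be the expected sum of $H$ over the daughters. For $Y>0$, independence gives exactly

$$\mathcal LI_\kappa=I_\kappa,\qquad A_q=\mathcal LA_q+S_q,\qquad S_q=\Big\langle{\sum_{\{k_i\}}}'\,q!\prod_i\frac{A_{k_i}^{(i)}}{k_i!}\Big\rangle.\tag{8}$$

Here $i$ labels the daughters, $A_0=1$, and the sum runs over $\sum k_i=q$ with at least two nonzero $k_i$.

Call $H$ a majorant if $H\ge cA_q$ for $Y\le0$ and $H-\mathcal LH\ge cS_q$ for $Y>0$. The number of generations is bounded for given $Y$, so induction over generations shows that a majorant satisfies $H\ge cA_q$ everywhere. Write $G=qg(a)$.

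*Step 1: the exponents.* For $1\le k\le q$ put $t=(k-1)/(q-1)$. Convexity gives $g(a+t(\tau_q-a))\le kg(a)$, so $\tau_k\ge a+t(\tau_q-a)$. Since $\sigma_k=a+t(\sigma_q-a)$,

$$\sigma_k-\tau_k\le\frac{k-1}{q-1}(\sigma_q-\tau_q),\qquad\sum_i\phi_{k_i}\le\frac{q-2}{q-1}\,\phi_q,\tag{9}$$

where the second inequality applies to every term of $S_q$, with the sum taken over the nonzero $k_i$.

We also need $\tau_q>qa$ for $q\ge2$. This is obvious for $a=0$, so take $a=1$. In any frame each daughter carries at least a fraction $x_0e^{-\eta_0}$ of its parent's energy, and hence at most $1-x_0e^{-\eta_0}$. Every hadron therefore has $E_h\le e^{(1-c)Y}$ for some $c>0$. It follows that $g(q)\le1+(q-1)(1-c)<q=G$, so $\tau_q>q$.

*Step 2: a first upper bound.* Put $b_k=\min(\tau_k,\sigma_k)=\sigma_k-\phi_k$. We claim that

$$A_k\le Ce^{kg(a)Y}f_\kappa(y)\qquad(ka\le\kappa<b_k),\tag{10}$$

and that $\kappa=b_k$ is also allowed if $k=1$ or $\sigma_k<\tau_k$. For $k=1$ this is Eq. (7). Assume it for all $k<q$.

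For $y\le0$, use $\kappa=k_ia$ in each factor of $S_q$ to obtain $S_q\le Ce^{GY+qa|y|}$. For $y\ge0$, take $\kappa$ close to $b_{k_i}$ in each factor. The product then decays in $y$ at a rate arbitrarily close to

$$q(a+2)-\sum_i\phi_{k_i}\;\ge\; b_q+2+\frac{\phi_q}{q-1}.$$

Together these estimates give

$$S_q\le Ce^{GY}f_\kappa(y)\qquad\Big(qa\le\kappa<b_q+\frac{\phi_q}{q-1}\Big).\tag{11}$$

If $\sigma_q<\tau_q$, Eq. (9) gives $\sigma_k<\tau_k$ for $2\le k\le q$. All the endpoints are then available, and Eq. (11) also holds at $\kappa=\sigma_q$. For $Y\le0$, assumption 2 gives $A_q\le Cf_a^q\le Cf_\kappa$ whenever $qa\le\kappa\le\sigma_q$.

For $a\le\kappa<\tau_q$ define $\tilde I_\kappa=e^{[G-g(\kappa)]Y}I_\kappa\asymp e^{GY}f_\kappa$. Since $x_i\le x_1$,

$$\mathcal L\tilde I_\kappa\le\lambda\tilde I_\kappa,\qquad\lambda=x_1^{G-g(\kappa)}<1.$$

Hence $\tilde I_\kappa$ is a majorant for every $\kappa$ in the claim. This proves Eq. (10) for $k=q$, and with it the upper bounds in (ii).

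*Step 3: the sharp upper bounds.* Let $\phi_q>0$ and abbreviate $\tau=\tau_q$. Choose $\delta>0$ with $\tau-\delta\ge qa$ and $\delta<\phi_q/(q-1)$. Put $U=I_\tau$, $V=\tilde I_{\tau-\delta}$ and

$$H=\frac{UV}{U+V}=\min_{0\le s\le1}\big[s^2U+(1-s)^2V\big].$$

Because $\mathcal L$ is linear and positive, the second form gives $\mathcal LH\le\lambda UV/(U+\lambda V)$. Therefore

$$H-\mathcal LH\ge(1-\lambda)\frac{U^2V}{(U+V)^2}.\tag{12}$$

Now $V/U\asymp e^{\delta y}$. The right side of Eq. (12) is thus comparable to $e^{GY}f_{\tau+\delta}$ for $y\ge0$ and to $e^{GY}f_{\tau-\delta}$ for $y\le0$. By Eq. (11) it dominates $S_q$. For $Y\le0$, $H\asymp\min(U,V)$ dominates $f_a^q$. So $H$ is a majorant, and $A_q\le CI_\tau$. Dividing by $A_1^q\asymp e^{GY-(\sigma_q+2)y}$ gives $F_q\le Ce^{\phi_qy}$.

Next take $\tau<\kappa<\tau+\delta$ and $\alpha=g(\kappa)-G>0$. The function $H=(1+x_0^{-\alpha}-e^{-\alpha Y})I_\kappa$ satisfies

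$$H-\mathcal LH\ge(x_1^{-\alpha}-1)e^{-\alpha Y}I_\kappa\asymp e^{GY}f_\kappa,$$

and $H\ge I_\kappa$ for $Y\le0$. It is therefore a majorant too, and

$$F_q\le C\exp[\phi_qy+\alpha Y-(\kappa-\tau)y].$$

As $\kappa\to\tau$ we have $\alpha/(\kappa-\tau)\to\epsilon_q$. This proves the last statement of (i).

*Step 4: the lower bounds.* Keep only $\langle A_1^{(1)}A_{q-1}^{(2)}\rangle$ in $S_q$. Induction on $q$ gives

$$A_q\ge c\,e^{GY}f_a(y)^q\qquad\big(Y>Y_q\equiv q\ln(1/x_0)\big),\tag{13}$$

which completes (ii).

For (i), consider the region $y>0$, $Y>Y_{q+1}$ and the function $B=I_\tau-KI_\kappa$, with $a\le\kappa<\tau$. Inside the region $\mathcal LB=B$ and $A_q\ge\mathcal LA_q$. A daughter that leaves the region has $Y>Y_q$, and there are two cases.

- If $-\eta_0<y\le0$, Eq. (13) gives $A_q\ge cI_\tau\ge cB$.
- If $y>0$ and $Y\le Y_{q+1}$, then $I_\kappa/I_\tau$ is bounded below, so $B\le0$ for a large constant $K$.

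Induction over generations gives $A_q\ge cB$ throughout the region. Finally,

$$I_\kappa/I_\tau\asymp\exp\{-[G-g(\kappa)]Y+(\tau-\kappa)y\}.$$

If $\epsilon<\epsilon_q$ and $\kappa$ is close enough to $\tau$, this tends to zero as $Y\to\infty$, uniformly for $y\le\epsilon Y$. Hence $A_q\ge cI_\tau/2$. ∎

The hard process does not enter the result. Replace the first decay by any other one allowed by assumption 1, with daughters drawn from the same cascade. For example, it may produce two clusters representing $q\bar q$, or three representing $q\bar qg$, with any angular distribution. Bounded boosts change the densities in Eq. (5) by bounded factors. Thus $g$, $\phi_q$ and $\epsilon_q$ are unchanged. In this class photon-gluon fusion can change $\ln F_q$ only by a bounded amount in the scaling range.

The mass $M_X$ sets the length of that range, which ends at $\theta\sim(\mu/M_X)^{\epsilon_q}$. Beyond it $F_q$ falls below the power law. This offers a qualitative explanation for slopes that rise with $M_X$ when they are fitted over fixed cell sizes, as in Ref. [2].

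The assumptions are easily realized. Take isotropic decays with a mass-independent law for the ratios $x_i$ and rapidities $\eta_i$, and let each final cluster decay isotropically into two hadrons. Averaging the Doppler factor $(\cosh\eta_i+\sinh\eta_i\cos\vartheta)^\kappa$ over directions shows that $e^{gY}$ solves the recursion for the energy moments if

$$\Big\langle\sum_ix_i^{\,g(\kappa)}\,\frac{\sinh[(\kappa+1)\eta_i]}{(\kappa+1)\sinh\eta_i}\Big\rangle=1.\tag{14}$$

Comparison at $Y\le0$ then gives Eq. (5). For two daughters with equal mass ratio $x<1/2$ we have $\cosh\eta=1/(2x)$ and $2x^j=1$. Equation (4) becomes

$$\sinh[(\tau_q+1)\eta]=2^{q-1}(\tau_q+1)\sinh\eta.$$

Thus $\phi_2>0$ exactly when $x<1/\sqrt7$, and $\phi_2=1$ at $x=1/4$. A self-similar cascade need not be intermittent.

The method also covers a slowly running coupling of any strength. Take $a=0$ and a family of cascades with $L=\ln(M_X/\mu)\to\infty$, obeying assumptions 1 and 2 uniformly. For $0\le\kappa\le2$, replace the right side of Eq. (5) by

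$$\exp[LW(\kappa,Y/L)+o(L)],\qquad W(\kappa,u)=\int_0^ug(\kappa,u')\,du'.$$

Here $g$ and $\partial_\kappa g$ are continuous, $g(0,u)>0$, $W=0$ for $u\le0$, and the error is uniform over clusters and directions. Isotropic decays whose law depends continuously on $Y/L$ are an example. For them $e^{LW}$ solves the recursion up to a factor $1+o(1)$ in each of $O(L)$ generations.

**Theorem 2.** *Let $y=\epsilon L$. Suppose there are $0<\kappa_*<2$ and $0<u_*<1$ such that $u_*$ maximizes $qW(0,u)-W(\kappa_*,u)$ on $[0,1]$, and $\epsilon=\int_{u_*}^1\partial_\kappa g(\kappa_*,u)\,du$. Then*

$$\lim_{L\to\infty}\frac{\ln F_q}{L}=[2(q-1)-\kappa_*]\,\epsilon+\int_{u_*}^1[g(\kappa_*,u)-qg(0,u)]\,du.\tag{15}$$

*Proof.* Suppose that, for all descendants of a cluster and the cluster itself, $S_k\le TI_\kappa$ when $Y>0$ and $A_k\le TI_\kappa$ when $Y\le0$. Iterating Eq. (8) then gives $A_k\le O(L)\,TI_\kappa$.

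With $\kappa=0$, induction on $k$ gives $A_k\le e^{kLW(0,Y/L)+o(L)}f_0$, because $W(0,u)$ increases with $u$. Hence $S_q\le e^{qLW(0,Y/L)+o(L)}f_0^2$. Since $f_0^2\le Cf_{\kappa_*}$, we may now take $\kappa=\kappa_*$ and

$$T=\exp\{L[qW(0,u_*)-W(\kappa_*,u_*)]+o(L)\}.$$

This is the upper bound in Eq. (15).

For the lower bound we follow one line of descent under a tilted law [13]. The map $H\mapsto\mathcal L(I_{\kappa_*}H)/I_{\kappa_*}$ is a Markov transition operator. Along its chain $A_q/I_{\kappa_*}$ is a supermartingale and each $I_\kappa/I_{\kappa_*}$ is a martingale. Stop when $Y$ first falls below $u_*L$, and call the final cone variable $y'$. With $\Delta(\kappa)=W(\kappa,1)-W(\kappa,u_*)$, the martingale identity reads

$$\langle e^{-(\kappa-\kappa_*)y'}\rangle=\exp\{L[\Delta(\kappa)-\Delta(\kappa_*)-(\kappa-\kappa_*)\epsilon]+o(L)\}.$$

The square bracket is $o(|\kappa-\kappa_*|)$, because $\Delta'(\kappa_*)=\epsilon$. Markov's inequality, with $\kappa$ on either side of $\kappa_*$, shows that $|y'|\le\delta L$ with probability tending to one, for every $\delta>0$. The argument for Eq. (13) then gives $A_q/I_{\kappa_*}\ge Te^{-C\delta L}$ at the stopping point. The supermartingale property carries this bound back to the start. Letting $\delta\to0$ completes the proof. ∎

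The maximum in $u$ implies $g(\kappa_*,u_*)=qg(0,u_*)$. Where $\kappa_*$ and $u_*$ vary smoothly, the derivative of Eq. (15) with respect to $\epsilon$ is $2(q-1)-\kappa_*$. The local index is therefore given by Eq. (4), with the coupling taken at the scale $u_*$. This extends the saddle-point solutions of Refs. [4–6] beyond the DLA form of $g$.

**(B).** QCD has arbitrarily soft emissions, so it is not literally in the class above. We derive Eq. (4) for it separately, at fixed coupling, from two factorization properties.

Let $\Sigma_q(\theta)$ be the mean number of ordered $q$-tuples of hadrons whose pairwise angles are all below $\theta$. Where the one-particle density is smooth, the cell average of $F_q$ scales as $\theta^{2-2q}\Sigma_q$. The first property is collinear factorization at leading power:

$$\Sigma_q=\sum_i\int_0^1dx\,H_i(x,M_X/\mu_F)\,J_i(xM_X\theta,\mu_F),\qquad
\frac{\partial J_i(k)}{\partial\ln\mu_F^2}=\sum_l\int_0^1dz\,P^T_{li}(z)J_l(zk).\tag{16}$$

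The $H_i$ are the single-inclusive coefficient functions, and they contain all dependence on the hard process. Boost invariance makes $J_i$ depend on energy and angle only through their product $k$.

The second property concerns $k\gg\Lambda$, where $\Lambda$ is the hadronization scale. There the $q$ hadrons come from resolved partons that fragment separately. Each supplies one factor of the mean multiplicity, so $J_i\propto\Lambda^{-qj}$.

Both properties are derived for generic energy weights in Ref. [10], and Ref. [9] treats a single detector at zero weight. We assume that both hold at zero weight. The QCD results below are conditional on this.

Let $\gamma_T(N)$ and $\gamma_S(N)$ be the larger eigenvalues of the timelike and spacelike singlet matrices $\int_0^1dz\,z^{N-1}P(z)$. Near $N=1$ the resummed $\gamma_T$ is meant. The evolution of fragmentation functions gives $g(\kappa)=\kappa+2\gamma_T(1+\kappa)$.

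Since $J_i$ is dimensionless, it equals $(k/\Lambda)^{qj}$ times a function of $k/\mu_F$. The evolution equation is invariant under translations of $\ln(k/\mu_F)$, so its solutions are sums of powers $k^\tau\mu_F^{2\gamma}\Lambda^{-qj}$ with $\tau+2\gamma=qj$. Substitution shows that $\gamma$ must be an eigenvalue of the timelike matrix at $N=1+\tau$. Each such power contributes $\theta^\tau$ to $\Sigma_q$, and the larger eigenvalue gives the smaller $\tau$. Its coefficient is nonzero already in the DLA [4]. The leading power thus satisfies $\tau_q+2\gamma_T(1+\tau_q)=qj$, which is Eq. (4).

We now use the reciprocity relation $\gamma_T(N)=\gamma_S(N+2\gamma_T(N))$, which has been verified for the singlet eigenvalues through three loops [14]. With $\Gamma(\omega)=2\gamma_S(1+\omega)$ it gives

$$\tau_q=qj-\Gamma(qj),\qquad j=\Gamma(j).\tag{17}$$

The function $\Gamma$ is the twist-two continuation of the perturbative pomeron trajectory [9,15]. The moment of order $q$ therefore measures this trajectory at spin $1+qj$.

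Since $j\sim\gamma_0$, we need $\Gamma$ for $\omega\sim\gamma_0$. The known $\overline{\rm MS}$ kernels [15,16] give

$$\Gamma=\gamma_0^2\Big(\frac1\omega-c_1+c_2\omega+c_3\omega^2\Big)+\gamma_0^4\Big(\frac{c_4}{\omega}+c_5\Big)+\frac{c_6\gamma_0^6}{\omega^2}+\frac{c_7\gamma_0^8}{\omega^4}+O(\gamma_0^5).\tag{18}$$

No other term contributes at this order. The $l$-loop pole is at most $\omega^{-l}$, and its coefficient vanishes for $l=2,3$. With $r=C_F/C_A$, $\nu=n_f/C_A$ and $\zeta_k=\zeta(k)$, the coefficients are [17]

$$\begin{aligned}
c_1&=\tfrac{11}{12}+\tfrac16\nu(1-2r),\\
c_2&=\tfrac{67}{36}-\zeta_2+\tfrac1{18}\nu r(6c_1-11),\\
c_3&=\zeta_3-\tfrac{413}{216}+\nu r\Big[\tfrac{421}{432}-\tfrac{11}{18}c_1+\tfrac13\big(c_1^2-c_2+r(\tfrac58-\zeta_2)\big)\Big],\\
c_4&=\tfrac1{72}\nu(26r-23),\\
2c_5&=\tfrac{1643}{216}-\tfrac{11}6\zeta_2-2\zeta_3+\nu\Big[\tfrac{43}{54}+r\big(\tfrac13\zeta_2-\tfrac{547}{216}\big)+\tfrac14r^2\Big]+\tfrac{13}{108}\nu^2r(1-2r),\\
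c_6&=-\tfrac1{16}\Big[\tfrac{395}{27}-\tfrac{11}3\zeta_2-2\zeta_3+\nu(1-2r)\big(\tfrac{71}{27}-\tfrac23\zeta_2\big)\Big],\\
c_7&=\tfrac14\zeta_3 .
\end{aligned}\tag{19}$$

Solving $j=\Gamma(j)$ by iteration gives

$$j=\gamma_0-\frac{c_1}2\gamma_0^2+\Big(\frac{c_1^2}8+\frac{c_2+c_4}2\Big)\gamma_0^3+\frac{c_3+c_5+c_6+c_7-c_1c_2}2\,\gamma_0^4+O(\gamma_0^5).\tag{20}$$

The mean multiplicity has been studied to this order and beyond [18].

For the index, write $\tau_q=(q-1/q)j-[\Gamma(qj)-\Gamma(j)/q]$. The simple poles of Eq. (18) cancel in the bracket. In the remaining terms of order $\gamma_0^4$ we may set $j=\gamma_0$. Dividing by $q-1$, we obtain $\phi_q=(q-1)(2-D_q)$ with

$$\begin{aligned}
D_q={}&\frac{q+1}q\,j\,(1-c_2\gamma_0^2)+\frac{c_1\gamma_0^2-c_5\gamma_0^4}q\\
&+\gamma_0^4\Big[\frac{c_6}{q^2}+(q^2+q+1)\Big(\frac{c_7}{q^4}-\frac{c_3}q\Big)\Big]+O(\gamma_0^5).
\end{aligned}\tag{21}$$

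For three colors and three flavors this reads

$$\begin{aligned}
D_2&=1.500\,\gamma_0-0.234\,\gamma_0^2-0.018\,\gamma_0^3+1.55\,\gamma_0^4+\dots,\\
D_3&=1.333\,\gamma_0-0.312\,\gamma_0^2-0.016\,\gamma_0^3+2.06\,\gamma_0^4+\dots
\end{aligned}\tag{22}$$

Earlier results provide three checks. The first term of Eq. (21) is Eq. (2). The next is $-c_1\gamma_0^2(q-1)/(2q)$, the fixed-coupling part of the MLLA correction [5]. Finally, the kernel $\Gamma=\gamma_0^2[1/\omega-\psi(1+\omega)+\psi(1)]$ turns $\Gamma(qj)$ into the exponent in Eq. (20) of Ref. [7].

To our knowledge, the complete $\gamma_0^3$ and $\gamma_0^4$ terms have not been published before. They involve two-loop and three-loop splitting and, through $c_7$, the four-loop BFKL pole. None of these is contained in a one-loop branching equation.

The expansion parameter is really $q\gamma_0$, so at HERA scales Eq. (17) should be used without expanding in $\omega$. It has an exact consequence: momentum conservation gives $\Gamma(1)=0$, so $\tau_q=1$ whenever $qj=1$. With a running coupling there are further terms proportional to the $\beta$ function, starting at order $\gamma_0^2$. They are not included in Eq. (21).

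We turn finally to the calorimeter, within the class (A). Define $F_q^{(E)}$ by Eq. (6), with weight $E_h$ for hadrons in the cone. No energy unit is needed. Away from the photon axis, $E_\perp$ and $E$ differ by bounded factors and lead to the same exponents. If $v_y$ denotes the vector of the cone with parameter $y\ge1$, then

$$e^y(p\cdot v_y)_+\le E\,\Theta(p\cdot v_y)\le Ce^y(p\cdot v_{y-1})_+ .$$

Theorem 1 with $a=1$ therefore gives

$$\phi_q^{(E)}=\max\{0,\,3q-2-\tau_q^{(E)}\},\qquad g(\tau_q^{(E)})=q.$$

With the QCD form of $g$ this becomes $2(q-1)+2\gamma_S(1+q)$, the known exponent of energy correlators [8], which is a further check.

A calorimeter measures $R_2=\langle E^2\rangle/\langle E\rangle^2$, where $E$ is now the total energy in the cone. This includes the correlation of each hadron with itself. By Eq. (5),

$$R_2-F_2^{(E)}=\frac{\langle\sum_{h\in\rm cone}E_h^2\rangle}{\langle E\rangle^2}\asymp e^{[g(2)-2]Y+2y}.$$

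Let $\tau=\tau_2^{(E)}$, and suppose $\tau<4$, so that $\phi_2^{(E)}>0$. Step 1 gives $\tau>2$. In the scaling range,

$$\frac{R_2}{F_2^{(E)}}-1\asymp e^{(\tau-2)(y-\epsilon_cY)},\qquad\epsilon_c=\frac{2-g(2)}{\tau-2}.\tag{23}$$

Convexity gives $\epsilon_c\le g'(\tau)$. The upper bound in Theorem 1 makes the right side of Eq. (23) a lower bound, up to a constant, for all $y$. Hence, as $M_X\to\infty$, the ratio $R_2/F_2^{(E)}$ tends to one if $y/Y$ stays below a number smaller than $\epsilon_c$. It diverges if $y/Y$ stays above a number larger than $\epsilon_c$. The critical cell size $\theta\sim(\mu/M_X)^{\epsilon_c}$ replaces the numerical criterion of Ref. [2].

In conclusion, for the cascades in (A) we have proved that one inclusive curve fixes the angular intermittency indices of both multiplicity and energy, the range in which they can be seen, and the noise threshold of the second calorimeter moment. The indices are properties of the cascade. The colorless exchange and the hard subprocess enter through $M_X$ and the normalization. In fixed-coupling QCD, given the stated factorization, the indices follow to all orders from Eq. (17), and Eq. (21) gives them through $O(\alpha_s^2)$. We have not treated cells that are also subdivided in $p_\perp$, as those of Ref. [2] were, or the $\beta$-function terms needed for a precision comparison with data.

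---

[1] ZEUS Collaboration, M. Derrick et al., Phys. Lett. B 315, 481 (1993); H1 Collaboration, T. Ahmed et al., Nucl. Phys. B 429, 477 (1994).

[2] Zhang Yang, *Factorial moment analyses in diffractive lepton-nucleon scattering*, hep-ph/9708295.

[3] A. Białas and R. Peschanski, Nucl. Phys. B 273, 703 (1986).

[4] W. Ochs and J. Wosiek, Phys. Lett. B 305, 144 (1993); hep-ph/9412384.

[5] Yu. L. Dokshitzer and I. M. Dremin, Nucl. Phys. B 402, 139 (1993).

[6] Ph. Brax, J.-L. Meunier and R. Peschanski, Z. Phys. C 62, 649 (1994). See also G. Gustafson and A. Nilsson, Nucl. Phys. B 355, 106 (1991).

[7] J.-L. Meunier and R. Peschanski, hep-ph/9603294.

[8] K. Konishi, A. Ukawa and G. Veneziano, Nucl. Phys. B 157, 45 (1979); D. M. Hofman and J. Maldacena, JHEP 05 (2008) 012; H. Chen, I. Moult, X. Zhang and H. X. Zhu, Phys. Rev. D 102, 054012 (2020).

[9] C.-H. Chang, H. Chen, D. Simmons-Duffin and H. X. Zhu, arXiv:2506.06431.

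[10] M. Gonzalez, K. Lee and I. Moult, arXiv:2609.16114.

[11] A. M. Polyakov, Sov. Phys. JETP 32, 296 (1971); W. Ochs and J. Wosiek, Phys. Lett. B 214, 617 (1988).

[12] J.-P. Kahane and J. Peyrière, Adv. Math. 22, 131 (1976). A threshold analogous to that in Eq. (4) occurs for projections of planar random cascades: J. Barral and D.-J. Feng, arXiv:1605.09083.

[13] R. Lyons, R. Pemantle and Y. Peres, Ann. Probab. 23, 1125 (1995).

[14] Yu. L. Dokshitzer, G. Marchesini and G. P. Salam, Phys. Lett. B 634, 504 (2006); B. Basso and G. P. Korchemsky, Nucl. Phys. B 775, 1 (2007); H. Chen, T.-Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:2006.10534.

[15] T. Jaroszewicz, Phys. Lett. B 116, 291 (1982); V. S. Fadin and L. N. Lipatov, Phys. Lett. B 429, 127 (1998).

[16] W. Furmanski and R. Petronzio, Phys. Lett. B 97, 437 (1980); A. Vogt, S. Moch and J. A. M. Vermaseren, Nucl. Phys. B 691, 129 (2004). For the expansion of the singlet eigenvalue about $N=1$, see also S. Marzani, R. D. Ball, P. Falgari and S. Forte, arXiv:0704.2404.

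[17] Write the spacelike matrix as $\bar\alpha p+\bar\alpha^2p^{(1)}+\dots$, with $\bar\alpha=\gamma_0^2/2$. To the orders needed,

$$p_{gg}=\tfrac1\omega-\tfrac{11}{12}-\tfrac\nu6+(\tfrac{67}{36}-\zeta_2)\omega+(\zeta_3-\tfrac{413}{216})\omega^2,\qquad p_{qq}=r(\tfrac58-\zeta_2)\omega,$$

$$p_{qg}=\nu(\tfrac13-\tfrac{13}{36}\omega+\tfrac{89}{216}\omega^2),\qquad p_{gq}=r(\tfrac1\omega-\tfrac34+\tfrac78\omega).$$

Iterating $p_+=p_{gg}+p_{qg}p_{gq}/(p_+-p_{qq})$ gives $c_1,c_2,c_3$. At two loops $p^{(1)}_{il}=u_{il}/\omega+t_{il}+O(\omega)$, where

$$u_{gg}=\tfrac{\nu(6r-23)}{36},\qquad u_{qg}=\tfrac{5\nu}9,\qquad u_{qq}=\tfrac{5\nu r}9,\qquad u_{gq}=\tfrac r4-\tfrac{5\nu r}9,$$

$$t_{gg}=\tfrac{1643}{216}-\tfrac{11}6\zeta_2-2\zeta_3+\nu(\tfrac{43}{54}-\tfrac{61}{72}r),\qquad t_{qg}=\nu(\tfrac13\zeta_2-\tfrac{67}{36}+\tfrac r4).$$

First-order perturbation of the eigenvalue gives $2c_4=u_{gg}+ru_{qg}$ and

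$$2c_5=t_{gg}+rt_{qg}+ru_{qg}(c_1-\tfrac34-\tfrac{\nu r}3)+\tfrac{\nu r}3(u_{qq}-u_{gg})+\tfrac\nu3u_{gq}.$$

The coefficient $c_6$ comes from the double pole of $P_{gg}+rP_{qg}$ at three loops. The coefficient $c_7$ comes from the BFKL series $\gamma_S=\bar\alpha/\omega+2\zeta_3(\bar\alpha/\omega)^4+\dots$.

[18] P. Bolzoni, B. A. Kniehl and A. V. Kotikov, Nucl. Phys. B 875, 18 (2013); Z. Wang, arXiv:2612.44706 and arXiv:2612.50861.
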